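\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shI}{\mathcal{I}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shQ}{\mathcal{Q}}
\newcommand{\D}[1]{\mathsf{D}(#1)}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
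\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Infinite iteration of Cox rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the iteration of Cox rings need not terminate, even if all the rings involved are finitely generated. This happens for threefold singularities, for a log canonical singularity, and for smooth projective varieties of any dimension at least two.

\noindent
More precisely, the derived series of any finitely presented group is realised by the iteration of a threefold singularity. As a consequence, we determine the fundamental groups of links of Gorenstein and of factorial isolated threefold singularities.
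\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal complex variety with $\OO(X)^*=\CC^*$ and finitely generated class group. It is called a \emph{Mori dream space} if its Cox ring
\[
\Cox(X)=\bigoplus_{[D]\in\Cl(X)}H^0(X,\OO_X(D))
\]
is finitely generated; we do not require $X$ to be projective. The normal variety $X^{(1)}=\Spec\Cox(X)$ need not be factorial when $\Cl(X)$ has torsion. If it is again a Mori dream space, one can repeat the construction. This gives the \emph{iteration of Cox rings}
\[
X^{(0)}=X,\qquad X^{(i+1)}=\Spec\Cox(X^{(i)})
\]
introduced in \cite{ABHW}. A version for Henselian local rings is studied in \cite{BM}.

Three outcomes are conceivable, see \cite[Rem.~5.2]{Braun}. The iteration may reach a factorial variety, or a variety which is not a Mori dream space. Otherwise it is \emph{infinite}: every $X^{(i)}$ is a Mori dream space with non-trivial class group. The first two outcomes are known to occur. Whether the iteration has to stop, assuming finite generation at each step, is asked in \cite[\S 2]{BGLM}. As far as we know, no infinite iteration has been found so far.

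In this paper we answer the question in the negative, both locally and globally. For threefold singularities we show that the iteration is as general as the derived series $G=G^{(0)}\supseteq G^{(1)}\supseteq\cdots$ of a finitely presented group; see Theorem~\ref{thm:threefold} and Corollary~\ref{cor:threefold}.

\begin{maintheorem}\label{main:A}
For every finitely presented group $G$ there is a normal isolated threefold singularity whose link has fundamental group $G$, with the following property. Let $H\subseteq G$ be a subgroup of finite index and $A_H$ the Henselian local ring of the corresponding cover. If $H^\ab$ is finite, then $A_H$ is Gorenstein,
\[
\Cl(A_H)\simeq\Hom(H,\CC^*)\quad\text{and}\quad\Cox(A_H)\simeq A_{[H,H]}.
\]
The iteration of Cox rings of this singularity is infinite if and only if all groups $G^{(i)}/G^{(i+1)}$ are finite and non-trivial. This holds, for instance, for the kernel of $\Sp_6(\ZZ)\to\Sp_6(\ZZ/3)$.
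\end{maintheorem}

Braun and Moraga proved that the iteration of a klt singularity stops after a number of steps bounded in terms of the dimension \cite[Thms.~2 \& 3]{BM}. For log canonical singularities even termination fails; see Theorem~\ref{thm:cusp}.

\begin{maintheorem}\label{main:B}
There is an isolated log canonical singularity of dimension $9$, with Cartier canonical class, whose Henselian iteration of Cox rings is infinite. All class groups in this iteration are finite.
\end{maintheorem}

Finally, we treat varieties; see Theorems~\ref{thm:projective} and~\ref{thm:affine}.

\begin{maintheorem}\label{main:C}
For every $d\geq2$ there are
\begin{itemize}
\item a smooth projective Mori dream space of dimension $d$ with infinite iteration of Cox rings; and
\item a smooth affine Mori dream space $X$ of dimension $d$ with infinite iteration of Cox rings and $\dim X^{(i)}\to\infty$.
\end{itemize}
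\end{maintheorem}

The bound on $d$ is optimal, as the only Mori dream curves are $\PP^1$ and $\mathbb A^1$.

The earlier results on this question are finiteness theorems. Besides klt singularities, they cover varieties with a torus action of complexity one \cite{ABHW,HW}, spherical varieties \cite{Gagliardi}, certain varieties of complexity one under a reductive group \cite{Vezier}, and varieties of Fano type \cite{Braun}. The translation of the iteration into a tower of finite abelian covers, which we also use, is due to Braun \cite[Lem.~1]{Braun} and was developed in \cite{BM}. It is easy to find a space with an infinite tower of this kind. The difficulty is to control the class groups of infinitely many covers at once.

Theorem~\ref{main:A} also bears on the topology of singularities. Kapovich and Koll\'ar showed that every finitely presented group is the fundamental group of a link \cite{KK}. Koll\'ar showed that for isolated Cohen--Macaulay singularities of dimension at least three one obtains exactly the groups with finite abelianisation \cite[Thm.~4]{KollarLinks}. He remarks in \cite[\S 2]{KollarLinks} that the construction seems to lose control of the canonical class. We find that the same groups occur for Gorenstein singularities, and that exactly the perfect ones occur for factorial singularities; see Corollary~\ref{cor:links}.

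To prove Theorem~\ref{main:A} we embed a normal crossing surface in a threefold and contract it, following the method of \cite{KollarNew,KK}. We glue the surface along curves of genus two, in such a way that the Jacobians of these curves obstruct all unwanted line bundles. The use of the Jacobian of a double curve goes back to the proof of the Noether--Lefschetz theorem by Griffiths and Harris \cite{GH}. Our obstruction is read off from one double curve at a time, and for this reason it persists on all covers. Theorem~\ref{main:B} uses a cusp in the sense of Tsuchihashi \cite{Tsuchihashi}; class groups of Hilbert modular cusps were studied earlier in \cite{FK}. Theorem~\ref{main:C} uses Borel's results on the cohomology of Siegel modular varieties.

In Section~\ref{sec:torsors} we express the iteration through the fundamental group and give a criterion for a local class group to be finite, Proposition~\ref{prop:criterion}. We apply it twice in Section~\ref{sec:singularities}, to prove Theorems~\ref{main:A} and~\ref{main:B}. Section~\ref{sec:mds} contains the proof of Theorem~\ref{main:C}. We work over $\CC$ throughout.

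\section{Torsors, fundamental groups and iterated Cox rings}
\label{sec:torsors}

We begin with the groups that will give infinite iterations.

\begin{definition}
A finitely generated group $G$ \emph{has an infinite tower} if $G^{(i)}/G^{(i+1)}$ is finite and non-trivial for all $i\geq0$.
\end{definition}

\begin{lemma}\label{lem:tower}
Let $G$ be a finitely generated group whose subgroups of finite index all have finite abelianisation. If $G$ has finite solvable quotients of arbitrarily large order, then it has an infinite tower.
\end{lemma}

\begin{proof}
By induction, each $G^{(i)}$ has finite index. If $G^{(i)}=G^{(i+1)}$, then every solvable quotient of $G$ is a quotient of the finite group $G/G^{(i)}$.
\end{proof}

\begin{example}\label{ex:symplectic}
Let $g\geq3$. By a theorem of Borel \cite{Borel}, in the form of \cite[Thm.~2]{Tshishiku}, every subgroup $\Gamma\subseteq\Sp_{2g}(\ZZ)$ of finite index satisfies
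\begin{equation}\label{eq:borel}
H^1(\Gamma,\QQ)=0\quad\text{and}\quad H^2(\Gamma,\QQ)\simeq\QQ.
\end{equation}
Let $\Gamma_g(n)$ be the kernel of reduction modulo $n$, which is finitely presented. For a prime $\ell$, the quotients $\Gamma_g(\ell)/\Gamma_g(\ell^k)$ are $\ell$-groups of unbounded order. Hence $\Gamma_g(\ell)$ has an infinite tower.
\end{example}

\subsection{Torsors under diagonalisable groups}

Let $U$ be a connected regular scheme over $\CC$, let $K$ be a finitely generated abelian group and put $\D K=\Spec\CC[K]$. A $\D K$-torsor over $U$ is the relative spectrum of a graded algebra $\bigoplus_{k\in K}\shF_k$, where the $\shF_k$ are line bundles and the products $\shF_k\otimes\shF_{k'}\to\shF_{k+k'}$ are isomorphisms. Its \emph{type} is the homomorphism $K\to\Pic(U)$, $k\mapsto[\shF_k]$.

Torsors of any given type exist, and their isomorphism classes are in bijection with $\Ext^1(K,\OO(U)^*)$; see \cite[Cor.~3.5]{HMT} and compare \cite[Thm.~1.5.1]{CTS}. For us $\OO(U)^*$ will be divisible, so a torsor is determined by its type. If $\Pic(U)$ is finitely generated, we write $\widehat U$ for the torsor whose type is the identity of $\Pic(U)$. The Cox ring of $U$ is $\OO(\widehat U)$.

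\begin{remark}\label{rem:subtorsor}
Let $P$ be a torsor as above and $K'\subseteq K$ a subgroup. Put $P'=\Spec_U\bigoplus_{k'\in K'}\shF_{k'}$. The sum of the pieces with degree in $k+K'$ is $\shF_k\otimes\bigoplus_{k'\in K'}\shF_{k'}$. Therefore $P\to P'$ is a $\D{K/K'}$-torsor, whose type sends $k+K'$ to the pullback of $\shF_k$.
\end{remark}

\begin{lemma}\label{lem:torsion}
Assume that $\OO(U)^*$ is divisible and that the \'etale fundamental group of $U$ is the profinite completion of a finitely generated group $G$. Then
\[
\Pic(U)_\tors\simeq\Hom(G,\mu_\infty).
\]
If $G^\ab$ is finite, the torsor of type $\Pic(U)_\tors\subseteq\Pic(U)$ is the connected cover corresponding to $G^{(1)}$.
\end{lemma}

\begin{proof}
The first claim follows from the Kummer sequence. Put $K=\Pic(U)_\tors$. If $G^\ab$ is finite, the torsor is given by a homomorphism $G^\ab\to\D K$ between groups of the same order. If a character $k\in K$ vanishes on its image, then $\shF_k$ is trivial and so $k=0$. Thus the homomorphism is bijective.
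\end{proof}

\begin{lemma}\label{lem:torus}
Let $U$ be a smooth variety with $\OO(U)^*=\CC^*$ and finitely generated Picard group. Let $P\to U$ be a torsor whose type is an inclusion $K\subseteq\Pic(U)$ with $K$ free. Then
\[
\OO(P)^*=\CC^*,\qquad\Pic(P)=\Pic(U)/K\qquad\text{and}\qquad\widehat P\simeq\widehat U.
\]
\end{lemma}

\begin{proof}
The first two claims follow from the standard exact sequence
\[
1\to\OO(U)^*\to\OO(P)^*\to K\to\Pic(U)\to\Pic(P)\to0
\]
of a torsor under a split torus. Apply Remark~\ref{rem:subtorsor} to $\widehat U$ and the subgroup $K$. The intermediate torsor has the same type as $P$, so it is isomorphic to $P$. The type of $\widehat U\to P$ is then the identity of $\Pic(P)$.
\end{proof}

\subsection{Iteration and the derived series}

Let $X$ be a normal variety and $U\subseteq X$ a smooth open subset whose complement has codimension at least $2$. Then $X$ and $U$ have the same units, class group and Cox ring. Assume that $G=\pi_1(U)$ has an infinite tower. Let $U_i\to U$ be the cover corresponding to $G^{(i)}$, and let $X_i$ be the normalisation of $X$ in $U_i$.

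\begin{proposition}\label{prop:global}
In this situation, $\OO(X_i)^*=\CC^*$ and $\Cl(X_i)$ is finitely generated for all $i$. If all rings $\Cox(X_i)$ are finitely generated, then $X$ has infinite iteration of Cox rings, and
\[
X^{(i+1)}\simeq\Spec\Cox(X_i),\qquad\dim X^{(i+1)}=\dim X+\operatorname{rank}\Cl(X_i).
\]
\end{proposition}

\begin{proof}
The group $H_1(U_i,\ZZ)$ is finite. So a smooth compactification of $U_i$ has irregularity zero, and $\Pic(U_i)$ is finitely generated. A non-constant unit $u$ would have a zero or a pole along the boundary, and then $du/u$ would have a non-zero period. Hence $\OO(U_i)^*=\CC^*$.

By Lemma~\ref{lem:torsion} and Remark~\ref{rem:subtorsor}, $\widehat U_i$ is a torsor over $U_{i+1}$, whose type is the pullback map
\[
K_i=\Pic(U_i)/\Pic(U_i)_\tors\to\Pic(U_{i+1}).
\]
Taking norms shows that this map is injective. By Lemma~\ref{lem:torus}, the variety $\widehat U_i$ has only constant units, its Picard group is $\Pic(U_{i+1})/K_i$, and its Cox ring is $\Cox(X_{i+1})$. As $K_i$ is free, the non-zero group $\Pic(U_{i+1})_\tors$ embeds into $\Pic(\widehat U_i)$.

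If $\Cox(X_i)$ is finitely generated, then its spectrum is normal and contains $\widehat U_i$ as an open subset with complement of codimension at least $2$; see \cite[\S\S 1.5--1.6]{ADHL}. Since also $\Cl(X)\neq0$, the statement follows by induction.
\end{proof}

We turn to the local case. A \emph{singularity} $(X,x)$ will always be normal, isolated and of dimension at least $2$. We may construct it as an analytic germ, since such a germ is algebraic by \cite[Thm.~3.8]{Artin}. Let $A$ be its Henselian local ring and $A^\an$ its analytic local ring. The map $\Cl(A)\to\Cl(A^\an)$ is injective by faithful flatness.

The \emph{link group} $G$ is the fundamental group of the link. By the comparison theorem \cite[Exp.~XVI, Thm.~4.1]{SGA4}, its profinite completion is the \'etale fundamental group of the punctured spectrum $U$ of $A$. A subgroup $H\subseteq G$ of finite index thus gives a singularity $X_H$, whose Henselian local ring $A_H$ is finite over $A$.

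Note that $\OO(U)^*=A^*$ is divisible and that $\Pic(U)=\Cl(A)$. If this group is finite, then $\Cox(A)=\OO(\widehat U)$ is again a Henselian local ring. Repeating this step gives the Henselian iteration of \cite{BM}; we only need it for finite class groups. Lemma~\ref{lem:torsion} now reads as follows.

\begin{proposition}\label{prop:local}
If $H^\ab$ is infinite, then $\Cl(A_H)$ is not finitely generated. If $H^\ab$ is finite and $\Cl(A_H)$ is a torsion group, then $\Cl(A_H)\simeq\Hom(H,\CC^*)$ and $\Cox(A_H)\simeq A_{[H,H]}$.\qed
\end{proposition}

\subsection{A finiteness criterion for local class groups}

\begin{definition}
A \emph{model} of $(X,x)$ is a proper holomorphic map $f\colon V\to X$ to a small representative of the germ, which is an isomorphism over $X\setminus\{x\}$, such that
\begin{itemize}
\item $V$ has at most quotient singularities; and
\item the reduced fibre $E$ over $x$ is a divisor which, as an abstract space, has simple normal crossings.
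\end{itemize}
We call the model \emph{tight} if for every line bundle $\shM$ on $E$ there are $n>0$ and a Cartier divisor $F$ on $V$, supported on $E$, such that $\shM^n(F)$ is trivial on each irreducible component of $E$.
\end{definition}

We may assume that $V$ retracts to $E$ and that $V\setminus E$ retracts to the link. Since $V$ is normal, the link group surjects onto $\pi_1(V)=\pi_1(E)$.

\begin{lemma}\label{lem:injective}
If $R^1f_*\shI_E=0$, then a line bundle on $V$ which is trivial on $E$ is trivial in a neighbourhood of $E$.
\end{lemma}

\begin{proof}
The sequence $0\to\shI_E\xrightarrow{\exp}\OO_V^*\to\OO_E^*\to1$ is exact at the points of $E$. As $f$ is proper, it gives an exact sequence $(R^1f_*\shI_E)_x\to(R^1f_*\OO_V^*)_x\to\Pic(E)$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Assume that the link group of $(X,x)$ has finite abelianisation and that there is a tight model with $R^1f_*\shI_E=0$. Then $\Cl(A^\an)$ and $\Cl(A)$ are torsion groups.
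\end{proposition}

\begin{proof}
Let $D$ be a Weil divisor on the analytic germ. A multiple of its strict transform is Cartier near $E$. By tightness, there is a Cartier divisor $D'$ near $E$ such that $f_*D'$ is a positive multiple of $D$ and $\shM=\OO(D')|_E$ is trivial on each component $E_i$.

Choose trivialising sections $s_i$ of $\shM|_{E_i}$. The functions $s_i/s_j$ are locally constant, because $E_i\cap E_j$ is compact. On a normal crossing space, sections on the components glue once they agree on pairwise intersections. So the local sections of $\shM$ that restrict on each $E_i$ to a locally constant multiple of $s_i$ form a local system of rank one, whose associated line bundle is $\shM$. Since $\pi_1(E)^\ab$ is finite, $\shM$ has finite order. By Lemma~\ref{lem:injective}, a multiple of $D'$ is principal near $E$. Hence a multiple of $D$ is principal.
\end{proof}

\section{Singularities with infinite iteration}
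\label{sec:singularities}

We will use three results on hypersurface sections.
\begin{enumerate}
\item[(B)] Let $Z$ be a closed subscheme of a smooth projective variety $M$. Assume that, for every $e$, the locus where $Z$ has embedding dimension $e$ is empty or of dimension less than $\dim M-e$. Then a general hypersurface section of large degree containing $Z$ is smooth \cite[Thm.~7]{AK}.
\item[(L)] Let $U\subseteq\PP^n$ be a smooth locally closed subvariety and $T$ a general linear section of dimension $e\geq1$. Then the pair $(U,T)$ is $e$-connected \cite[Part~II, \S 1.2]{GM}.
\item[(N)] Let $D\subseteq\PP^3$ be a reduced curve of embedding dimension at most $2$. Then the Picard group of a very general surface of large degree containing $D$ is generated by $\OO(1)$ and the components of $D$ \cite[Thm.~1.1]{BN}.
\end{enumerate}

\subsection{Threefold singularities with a given link group}

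Let $G$ be a finitely presented group. Choose a finite connected simplicial complex $\Delta$ of dimension at most $2$, with vertices $1,\dots,r$, where $r\geq2$, such that $\pi_1(\Delta)\simeq G$. We first construct a surface with dual complex $\Delta$.

For each edge $\{i,j\}$ take a smooth projective curve $C=C_{ij}=C_{ji}$ of genus $2$. On $C$ choose a point $p_\tau$ for every triangle $\tau$ containing the edge, and two divisor classes $h_{ij}$ and $h_{ji}$ of large degree, such that
\begin{equation}\label{eq:independent}
K_C,\ h_{ij},\ h_{ji}\text{ and the }p_\tau\text{ are linearly independent in }\Pic(C)_\QQ.
\end{equation}
This is possible because each choice only has to avoid a countable set. Let $\Lambda_C\subseteq\Pic(C)_\QQ$ be the span of these classes. It is countable.

For a vertex $i$, let $D_i$ be the nodal curve obtained from the disjoint union of the $C_{ij}$ by identifying $p_\tau\in C_{ij}$ with $p_\tau\in C_{il}$ for each triangle $\tau=\{i,j,l\}$. It may be disconnected. A line bundle on $D_i$ with restrictions $h_{ij}$ is very ample, and a general projection gives an embedding $D_i\subseteq\PP^3$ with $\OO(1)|_{C_{ij}}=h_{ij}$. Let $S_i$ be a very general surface of large degree $k_i$ containing $D_i$. We choose the degrees so that $k_1-4$ and $k_2-4$ are coprime. By (B) and (N), the surface $S_i$ is smooth, and $\Pic(S_i)$ is generated by $\OO(1)$ and the $C_{ij}$. By adjunction, the normal bundle of $C=C_{ij}$ in $S_i$ has class
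\begin{equation}\label{eq:normal}
n_{ij}=K_C-(k_i-4)h_{ij}.
\end{equation}

Glue the surfaces $S_i$ along the curves $C_{ij}$ to a compact complex space $Z$. It has simple normal crossings, as one sees by extending local parameters on the curves to coordinates on the surfaces, and its dual complex is $\Delta$. The line bundle $\omega_Z$ restricts to $\OO_{S_i}(k_i-4)\otimes\OO_{S_i}(D_i)$ on $S_i$, and to $K_C+\sum p_\tau$ on a double curve $C$. By Nakai's criterion it is ample on each $S_i$. So $Z$ is projective and $\omega_Z$ is ample.

The following lemma will be applied to the nodes of a threefold containing $Z$.

\begin{lemma}\label{lem:points}
Let $C$ be a smooth projective curve of genus $2$, let $\shQ$ be a line bundle of degree $\nu\geq5$, and let $\Lambda\subseteq\Pic(C)_\QQ$ be a countable subspace. A very general divisor $q_1+\dots+q_\nu\in|\shQ|$ is reduced and has the following property: if $\sum c_aq_a\in\Lambda$ with $c_a\in\QQ$, then $c_1=\dots=c_\nu$.
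\end{lemma}

\begin{proof}
Let $T\subseteq C^\nu$ be the set of tuples of distinct points whose sum lies in $|\shQ|$. It is finite \'etale over a dense open subset of $|\shQ|$. Fix integers $c_a$, not all equal. The preimage of $\Lambda$ in $\Pic(C)$ is countable. So it suffices to show that the differential of $\psi\colon T\to\Pic(C)$, $(q_a)\mapsto\sum c_aq_a$, vanishes nowhere.

Let $\varepsilon_a\colon T_{q_a}C\to H^0(K_C)^\vee$ be the differential of the Abel--Jacobi map. Its image is the line given by $q_a$ under the canonical map. As the canonical map has degree $2$, at least three of these lines are distinct. In particular $\sum\varepsilon_a$ is surjective, and its kernel is the tangent space of $T$. If $d\psi=\sum c_a\varepsilon_a$ vanishes on this kernel, there is an endomorphism $\theta$ of the plane $H^0(K_C)^\vee$ with $\theta\varepsilon_a=c_a\varepsilon_a$ for all $a$. Having three distinct eigenlines, $\theta$ is a scalar. This contradicts the choice of the $c_a$.
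\end{proof}

\begin{lemma}\label{lem:embedding}
There are an integer $m\geq2$, a normal complex threefold $W$ containing $Z$ as a Cartier divisor, and a reduced divisor $Q_C$ on each double curve $C$, avoiding the points $p_\tau$, such that:
\begin{enumerate}
\item $\OO_W(Z)|_Z\simeq\omega_Z^{-m}$;
\item away from the $Q_C$, the space $W$ is smooth and $Z$ is a simple normal crossing divisor;
\item near a point of $Q_C$, the pair $(W,Z)$ is isomorphic to $(\{xy=zw\},\{w=0\})$;
\item $Q_C$ has the property of Lemma~\ref{lem:points} with respect to $\Lambda_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $Z$ in a projective space by a large power $\omega_Z^s$. Its embedding dimension is $3$ along the double curves and $2$ elsewhere. By repeated use of (B), it lies in a smooth complete intersection $M$ of dimension $4$. In suitable local analytic coordinates $x,y,z,w$ on $M$, the ideal $\shI$ of $Z$ is $(w,g)$, where $g$ is $x$, $xy$ or $xyz$.

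Let $W_0\subseteq M$ be the zero locus of a very general section of $\shI(d)$, for $d\gg0$, and write its local equation as $aw+bg$. By Bertini's theorem $W_0$ is smooth away from $Z$. The pair $(a,b)|_Z$ represents a general section of the globally generated rank two bundle $(\shI/\shI^2)(d)$. So it has finitely many zeros, which are simple and lie in the smooth locus of $Z$.

For a double curve $C$, the image $\shQ_C$ of the map $\shI\to\Omega^1_M|_C$ is a line bundle, locally generated by $dw$. The function $a|_C$ represents a section of $\shQ_C(d)$, and we let $Q_C$ be its divisor. By Serre vanishing, $H^0(\shI(d))\to H^0(\shQ_C(d))$ is surjective. Thus $Q_C$ is very general in a complete linear system of large degree. It is therefore reduced, avoids the $p_\tau$ and satisfies (4).

We now describe $W_0$ along $Z$. Where $a\neq0$, it is smooth with coordinates $x,y,z$, and $Z=\{g=0\}$. It is also smooth at the smooth points of $Z$ with $b\neq0$. At a point of $Q_C$ we have $b\neq0$, and the coordinates $x,y,-a/b,w$ give (3). At a zero of $(a,b)|_Z$, the functions $a,b,w,g$ are coordinates on $M$, and $W_0$ has a node. Let $W\to W_0$ be the small resolution of these last nodes given by blowing up the ideal $(a,g)$. The strict transform of $Z$ lies in the chart $g=ua$, $w=-ub$, with coordinates $a,b,u$, where it is $\{u=0\}$. So it is isomorphic to $Z$, and (2) holds.

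Finally, $\omega_W$ is the pullback of $\omega_{W_0}=\OO(t)$ for some large $t$. By adjunction, (1) holds with $m=st-1$.
\end{proof}

The normal bundle of $Z$ is negative. By Grauert's criterion \cite[\S 3]{Grauert}, a neighbourhood of $Z$ in $W$ contracts to a singularity $(Y,y)$. At the points of $Q_{C_{ij}}$, for $i<j$, we resolve $W$ by blowing up $S_i$. This gives a smooth model
\[
f\colon V\to Y,
\]
whose exceptional divisor $E=\sum E_i$ is the pullback of $Z$ and has simple normal crossings. Here $E_i$ is the blow-up of $S_i$ at the points $q\in Q_{C_{ij}}$ with $j>i$; we write $e_q$ for the exceptional curves. The $E_i$ are simply connected and the double curves are connected, so $\pi_1(E)\simeq\pi_1(\Delta)\simeq G$ by van Kampen's theorem.

Let $\kappa\in\Pic(E)$ be the pullback of $\omega_Z$. It is nef, and
\begin{equation}\label{eq:kappa}
E|_E=-m\kappa,\qquad(K_V+E)|_E=\kappa.
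\end{equation}
For $q\in Q_{C_{ij}}$ with $i<j$, the divisor $\sum_l lE_l$ has degree $j-i>0$ on $e_q$. Hence $\sum_l lE_l-nE$ is ample on $E$ for $n\gg0$, and $f$ is projective. Restricting the first equation of \eqref{eq:kappa} to $C=C_{ij}$ gives
\begin{equation}\label{eq:nodes}
Q_C\sim n_{ij}+n_{ji}+mK_C+(m+1)\textstyle\sum p_\tau.
\end{equation}

For $H\subseteq G$ of finite index, let $V_H\to V$ be the corresponding \'etale cover and $E_H$ the preimage of $E$. Then $V_H$ is a model of a finite cover of $Y$. We keep the letter $f$ for all the contractions.

\begin{proposition}\label{prop:tight}
The model $V_H$ is tight for every $H$.
\end{proposition}

\begin{proof}
Each component $E'$ of $E_H$ maps isomorphically to some $E_i$, and we identify the two. The space $\Pic(E')_\QQ$ is spanned by $\kappa$, the double curves and the $e_q$. For $\shM\in\Pic(E_H)_\QQ$ we can thus write
\[
\shM|_{E'}=\alpha(E')\,\kappa+\sum_C\beta(E',C)\,C+\sum_qc(E',q)\,e_q.
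\]
The divisor $E'$ restricts to $-m\kappa-\sum C$ on itself, and to a double curve or to zero on any other component. After adding $\frac1m\sum\alpha(E')E'$ to $\shM$, we may therefore assume that all $\alpha(E')$ vanish. We claim that then all the other coefficients vanish too.

Let $C$ be a double curve of $E_H$, lying on components $E'$ and $E''$ over $E_i$ and $E_j$, with $i<j$. Its normal bundle is $n_{ij}-Q_C$ in $E'$ and $n_{ji}$ in $E''$. Write $\beta'=\beta(E',C)$, $\beta''=\beta(E'',C)$ and $c_q=c(E',q)$. The other double curves meet $C$ only in the points $p_\tau$. Computing $\shM|_C$ from both sides, we get
\[
\beta'(n_{ij}-Q_C)+\sum_{q\in Q_C}c_q\,q\equiv\beta''n_{ji}
\]
in $\Pic(C)_\QQ$, modulo the span of the $p_\tau$. By \eqref{eq:normal} and \eqref{eq:nodes}, it follows that $\sum c_qq\in\Lambda_C$. So all $c_q$ have the same value $c$, by Lemma~\ref{lem:embedding}(4). Using \eqref{eq:nodes} again, the relation becomes
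\[
c\,n_{ij}+(c-\beta'-\beta'')\,n_{ji}+m(c-\beta')K_C\equiv0.
\]
By \eqref{eq:independent} and \eqref{eq:normal}, the three classes are independent modulo the $p_\tau$. Hence $c=\beta'=\beta''=0$, which proves the claim. Clearing denominators gives tightness.
\end{proof}

\begin{lemma}\label{lem:meridian}
The kernel of $\pi_1(V\setminus E)\to\pi_1(V)=G$ is generated by a meridian of $E$, and its order divides $m$.
\end{lemma}

\begin{proof}
Let $B$ be the preimage of $E$ in the real oriented blow-up of $V$ along the $E_i$. It is homotopy equivalent to $V\setminus E$. A fibre of $B\to E$ is a product of circles, namely the meridians of the components through the given point. The preimage $B_i$ of $E_i$ is a manifold with corners. Its interior is the circle bundle of $\OO(E_i)$ over $E_i\setminus\bigcup_{j\neq i}E_j$.

This base contains $S_i\setminus D_i$ as a dense Zariski open subset, on which $\OO(E_i)$ is $\OO(-m(k_i-4))$ by \eqref{eq:kappa}. The forms of degree $k_i$ vanishing on $D_i$ embed $\PP^3\setminus D_i$. This variety is simply connected and contains a line. By (L), the surface $S_i\setminus D_i$ is simply connected and has a class of degree $1$ in its second homotopy group. Consequently $\pi_1(B_i)$ is generated by the meridian of $E_i$, and its order divides $m(k_i-4)$.

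For $b\in B$, let $J_b\subseteq\pi_1(B,b)$ be the image of the fundamental group of the fibre through $b$. Whenever $b\in B_i$, this fibre lies in $B_i$ and contains a meridian of $E_i$, so $J_b$ is also the image of $\pi_1(B_i,b)$. Thus a path from $b$ to $b'$ inside some $B_i$ carries $J_b$ to $J_{b'}$. Every path in $B$ is homotopic to a product of such paths. Hence $J_b$ is a normal subgroup, generated by a meridian of any $E_i$. The kernel is normally generated by the meridians, so it equals $J_b$. Its order divides both $m(k_1-4)$ and $m(k_2-4)$, and therefore $m$.
\end{proof}

It remains to remove this cyclic kernel by a canonical cover.

\begin{theorem}\label{thm:threefold}
There is a threefold singularity $(X,x)$ with link group $G$ such that $A_H$ is Gorenstein and $\Cl(A_H)$ is a torsion group for every subgroup $H\subseteq G$ of finite index with $H^\ab$ finite.
\end{theorem}

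\begin{proof}
We start with a vanishing statement. Let $\shM$ be a line bundle on $V_H$ whose restriction to $E_H$ is $a\kappa$, with $a\geq2$. By \eqref{eq:kappa}, the class $\shM-K_{V_H}-\frac{m-1}{m}E_H$ restricts to the nef class $(a-2)\kappa$. The relative Kawamata--Viehweg theorem, in the analytic form \cite[Thm.~3.7]{Nakayama}, gives
\begin{equation}\label{eq:vanishing}
R^1f_*\shM=0.
\end{equation}
This needs no assumption on $H^\ab$, and applies in particular to $\OO_V(-E)$. Put $\shL=\OO_V(K_V+E)$. By Lemma~\ref{lem:injective} and \eqref{eq:kappa}, we have $\shL^m\simeq\OO_V(-E)$ after shrinking $V$. Let $\widetilde V\to V$ be the resulting cyclic cover, defined by the algebra $\bigoplus_{a=0}^{m-1}\shL^a$. Locally along $E$ it is given by $t^m=x$, $t^m=xy$ or $t^m=xyz$. So it has quotient singularities, and the reduced preimage of $E$ is isomorphic to $E$. Hence $\widetilde V$ is a model of a singularity $(X,x)$, finite over $Y$. The pullback of $\shL$ is trivial away from the exceptional divisor, so $\omega_X$ is trivial.

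The monodromy $\pi_1(V\setminus E)\to\mu_m$ of the cover sends a meridian to a generator. By Lemma~\ref{lem:meridian}, its kernel maps isomorphically to $G$. Thus $X$ has link group $G$, and $\widetilde V_H=\widetilde V\times_VV_H$ is a model of $X_H$. Its exceptional divisor is isomorphic to $E_H$. Pulling back divisors from $V_H$, we see from Proposition~\ref{prop:tight} that this model is tight.

Assume now that $H^\ab$ is finite. The ideal of the exceptional divisor of $\widetilde V_H$ pushes forward to $\bigoplus_{a=1}^m\shL^a$ on $V_H$. For $a\geq2$ we have $R^1f_*\shL^a=0$ by \eqref{eq:vanishing}. For $a=1$, the residue sequence and \eqref{eq:vanishing} for $K_{V_H}$ embed $R^1f_*\shL$ into
\[
H^1(E_H,\omega_{E_H})\simeq H^1(E_H,\OO_{E_H})^\vee.
\]
The components of $E_H$ have irregularity zero. By the Mayer--Vietoris spectral sequence, $H^1(E_H,\OO_{E_H})$ is therefore the first cohomology of the dual complex, which is $\Hom(H,\CC)=0$. So Proposition~\ref{prop:criterion} applies, and $\Cl(A_H^\an)$ and $\Cl(A_H)$ are torsion groups.

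As the canonical module is trivial, it remains to show that $A_H$ is Cohen--Macaulay. Let $\varphi\colon T\to X_H$ be a resolution with exceptional set $F$ over the point $x_H$. The kernel of $(R^1\varphi_*\OO_T^*)_{x_H}\to\Cl(A_H^\an)$ is generated by the exceptional divisors, so the source is an abelian group of finite rank. By the exponential sequence, it contains the quotient of the complex vector space $(R^1\varphi_*\OO_T)_{x_H}$ by the image of $H^1(F,\ZZ)$. This forces $R^1\varphi_*\OO_T=0$. The dual form of Grauert--Riemenschneider vanishing gives $H^2_F(\OO_T)=0$. Therefore $H^2_{x_H}(\OO_{X_H})\simeq H^1(T\setminus F,\OO_T)=0$, and the normal ring $A_H$ has depth $3$.
\end{proof}

Together with Proposition~\ref{prop:local} and Example~\ref{ex:symplectic}, the following corollary completes the proof of Theorem~\ref{main:A}.

\begin{corollary}\label{cor:threefold}
For this singularity, the $i$-th iterated Cox ring is $A_{G^{(i)}}$ as long as $G^{(i)}$ has finite index. It is factorial if and only if $G^{(i)}$ is perfect, and its class group is finitely generated if and only if $G^{(i)}/G^{(i+1)}$ is finite. In particular, the iteration is infinite if and only if $G$ has an infinite tower.
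\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:threefold} and Proposition~\ref{prop:local} inductively.
\end{proof}

\begin{corollary}\label{cor:links}
A finitely presented group $G$ is the link group of
\begin{itemize}
\item a Gorenstein isolated threefold singularity if and only if $G^\ab$ is finite;
\item an isolated threefold singularity with factorial Henselian local ring if and only if $G$ is perfect.
\end{itemize}
\end{corollary}

\begin{proof}
The conditions are sufficient by Theorem~\ref{thm:threefold} and Proposition~\ref{prop:local}. The first is necessary by \cite[Thm.~4]{KollarLinks}, and the second by Lemma~\ref{lem:torsion}.
\end{proof}

\subsection{A log canonical singularity}

Let $\mathfrak D$ be the central division algebra of degree $3$ over $\QQ(\sqrt{-1})$ with local invariants $\frac13$ and $-\frac13$ at the two primes above $5$, and $0$ elsewhere. By Albert's classification \cite[\S 21]{Mumford}, it has an involution $*$ which becomes the conjugate transpose under an isomorphism $\mathfrak D\otimes_\QQ\RR\simeq M_3(\CC)$. Choose a $*$-stable order $\mathfrak O$ and put
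\[
N=\{v\in\mathfrak O\mid v^*=v\},\qquad
\Gamma=\{\gamma\in1+3\mathfrak O\mid\det\gamma=1\}.
\]
Then $N$ is a lattice of rank $9$ in the space $N_\RR$ of Hermitian matrices. We write $M$ for its dual. The group $\Gamma$ is torsion free by Minkowski's lemma, and it is a cocompact lattice in $\SL_3(\CC)$ because $\mathfrak D$ is a division algebra. It acts on $N$ by $v\mapsto\gamma v\gamma^*$, with determinant $1$, and preserves the cone $\Omega$ of positive definite matrices. Its action on $\Omega/\RR_{>0}=\SL_3(\CC)/\SU(3)$ is free, properly discontinuous and cocompact.

Tsuchihashi attaches a singularity to such data; see \cite[\S 1]{Tsuchihashi} or \cite[\S 4.2]{Oda}. There is a smooth $\Gamma$-invariant fan $\Sigma$ with support $\Omega\cup\{0\}$, which is locally finite in $\Omega$ and has finitely many orbits of cones. Let $E_\Sigma=\bigcup_\rho E_\rho$ be the boundary of its toric variety, where $\rho$ runs over the rays. Each $E_\rho$ is a smooth complete toric variety. The group $\Gamma$ acts freely and properly discontinuously on the open subset
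\[
(N_\RR+\sqrt{-1}\,\Omega)/N\ \cup\ E_\Sigma.
\]
In the quotient $V$, the normal crossing divisor $E=E_\Sigma/\Gamma$ contracts to a normal isolated singularity $X(N,\Gamma)$ with link group $G=N\rtimes\Gamma$. The cover corresponding to a subgroup $nN\rtimes\Gamma'$ of finite index is $X(nN,\Gamma')$.

The invariant volume form of the torus descends to $V$ and shows that
\begin{equation}\label{eq:lc}
K_V+E\sim0.
\end{equation}
So $X(N,\Gamma)$ is log canonical with Cartier canonical class.

We need the following vanishing theorem; see \cite{Raghunathan} and \cite[Ch.~VII]{BW}. The first cohomology of a cocompact lattice in a connected simple linear Lie group of real rank at least $2$ vanishes, with coefficients in any finite-dimensional representation of the Lie group. For $\Gamma'\subseteq\Gamma$ of finite index, this gives
\begin{equation}\label{eq:rigid}
H^1(\Gamma',\QQ)=0\quad\text{and}\quad H^1(\Gamma',M_\QQ)=0.
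\end{equation}

\begin{lemma}\label{lem:cuspgroup}
Every subgroup of finite index in $G$ has finite abelianisation, and $G$ has an infinite tower.
\end{lemma}

\begin{proof}
Such a subgroup contains some $nN\rtimes\Gamma'$ with finite index. The abelianisation of the latter is the sum of $(\Gamma')^\ab$ and the coinvariants of $nN$. The first summand is finite by \eqref{eq:rigid}. The second is finite because, by Borel's density theorem, a $\Gamma'$-invariant linear form on $N_\RR$ is $\SL_3(\CC)$-invariant and hence zero. Reduction of $N$ and $\Gamma$ modulo $3^k\mathfrak O$ gives quotients of $G$ which are $3$-groups of unbounded order. Now apply Lemma~\ref{lem:tower}.
\end{proof}

\begin{theorem}\label{thm:cusp}
For the singularity $X(N,\Gamma)$, all groups $\Cl(A_H)$ are finite, and the iteration of Cox rings is infinite.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cuspgroup} and Proposition~\ref{prop:local}, we have to show that $\Cl(A_H)$ is a torsion group for every $H$ of finite index. Taking norms, we may replace $H$ by a subgroup of finite index. So we may assume $H=nN\rtimes\Gamma'$. We rename these factors $N$ and $\Gamma$; we are still free to shrink $\Gamma$.

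The elements $\gamma\neq1$ such that $\rho$ and $\gamma\rho$ span a cone of $\Sigma$ for some ray $\rho$ form finitely many conjugacy classes. As $\Gamma$ is residually finite, we may assume that there are none. Then the components of $E$ are isomorphic to the $E_\rho$, and $f\colon V\to X(N,\Gamma)$ is a model. By \eqref{eq:lc} and Grauert--Riemenschneider vanishing, $R^1f_*\shI_E=R^1f_*\omega_V=0$. In view of Proposition~\ref{prop:criterion}, it remains to show that $V$ is tight.

Take a line bundle on $E$ and let $\shM$ be its pullback to $E_\Sigma$. The bundle $\shM|_{E_\rho}$ is given by an integral piecewise linear function on the fan of $E_\rho$. We regard it as a function $\varphi_\rho$ on the open star $\Omega_\rho\subseteq\Omega$ of $\rho$. Let $\tau\supseteq\rho$ be a cone of codimension one. The change of slope of $\varphi_\rho$ across $\tau$ is the degree of $\shM$ on the toric curve of $\tau$, so it does not depend on $\rho$. A non-empty intersection $\Omega_\rho\cap\Omega_{\rho'}$ is the open star of a cone, hence connected. On it, $\varphi_\rho-\varphi_{\rho'}$ is therefore an element of $M$.

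These elements form a \v Cech cocycle on the convex set $\Omega$, which must be a coboundary. So there is a piecewise linear function $\varphi$ on $\Omega$ which differs from each $\varphi_\rho$ by an element of $M$. The degrees of $\shM$ on toric curves are $\Gamma$-invariant. Hence $\gamma\mapsto\gamma\varphi-\varphi$ is a cocycle with values in $M$. By \eqref{eq:rigid}, there are $k>0$ and $u\in M$ such that $k\varphi-u$ is $\Gamma$-invariant. This function defines a $\Gamma$-invariant divisor supported on $E_\Sigma$, whose line bundle agrees with $\shM^k$ on each $E_\rho$. The divisor descends to $V$, which proves tightness.
\end{proof}

\section{Mori dream spaces with infinite iteration}
\label{sec:mds}

In this section we apply Proposition~\ref{prop:global} to the groups of Example~\ref{ex:symplectic}.

\begin{remark}\label{rem:rankone}
A normal projective variety $X$ whose class group is finitely generated of rank one is a Mori dream space. Indeed, an ample Cartier divisor $L$ generates a subgroup of finite index. So $\Cox(X)$ is a finite sum of modules $\bigoplus_{n\in\ZZ}H^0(X,\OO(D+nL))$, and each of them is finite over the section ring of $L$.
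\end{remark}

For surfaces we need the Noether--Lefschetz theorem of Ravindra and Srinivas \cite[Thm.~1]{RS}. Let $T$ be a normal projective threefold and $\varphi\colon T\to\PP^n$ a finite morphism such that $(\varphi_*\omega_T)(1)$ is globally generated. Then $\Cl(T)\to\Cl(S)$ is an isomorphism for the preimage $S$ of a very general hyperplane.

\begin{theorem}\label{thm:projective}
Let $d\geq2$ and $g>\max(d,3)$. There is a smooth projective variety $X$ of dimension $d$ with $\pi_1(X)\simeq\Gamma_g(3)$, all of whose connected finite \'etale covers have Picard number one. It has infinite iteration of Cox rings, with $\dim X^{(i)}=d+1$ for $i\geq1$.
\end{theorem}

\begin{proof}
Let $\mathcal A$ be the quotient of the Siegel upper half space by $\Gamma_g(3)$. It is a smooth aspherical variety, and its boundary in the projective Satake compactification has codimension $g$. Put $e=\max(d,3)$. A general linear section $T$ of dimension $e$ of the compactification is smooth and contained in $\mathcal A$. By (L), the pair $(\mathcal A,T)$ is $3$-connected. So $\pi_1(T)\simeq\Gamma_g(3)$, and by \eqref{eq:borel} every connected finite \'etale cover $T'$ of $T$ has second Betti number one. For $d\geq3$ we take $X=T$.

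Let $d=2$. Choose a very ample line bundle $\shL$ on the threefold $T$ and embed $T$ by $\shL^4$. For each cover $\varphi\colon T'\to T$, Kodaira vanishing on $T'$ shows that $\varphi_*\omega_{T'}\otimes\shL^4$ is $0$-regular with respect to $\shL$, and so globally generated. The theorem of Ravindra and Srinivas therefore applies to all $T'$, with the same space of hyperplanes. There are countably many covers. Hence a very general hyperplane section $X$ of $T$ has a preimage of Picard number one in every $T'$. As $\pi_1(X)=\pi_1(T)$, these preimages are all the connected finite \'etale covers of $X$.

The last claim follows from Example~\ref{ex:symplectic}, Proposition~\ref{prop:global} and Remark~\ref{rem:rankone}.
\end{proof}

If singularities are allowed, there is also a rational projective example.

\begin{example}
Let $X$ be the Satake compactification for $\Gamma_3(2)$. It is birational to the moduli space of seven ordered points in $\PP^2$, see \cite[Ch.~IX]{DO}, and hence rational. The group $G=\Gamma_3(2)/\{\pm1\}$ has an infinite tower, by the argument of Example~\ref{ex:symplectic}. It acts freely on the Siegel space outside an analytic subset of codimension at least $2$, whose complement is $2$-connected. The quotient $U$ of this complement is smooth, $X\setminus U$ has codimension at least $2$, and $\pi_1(U)=G$. By \eqref{eq:borel}, the covers $U_i$ have $H^2(U_i,\QQ)\simeq\QQ$. By the Kummer sequence, the finitely generated group $\Cl(X_i)=\Pic(U_i)$ embeds into $H^2(U_i,\ZZ)$, so it has rank one. Thus $X$ has infinite iteration of Cox rings.
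\end{example}

For klt singularities, the dimensions of the iterated Cox rings are bounded in terms of a second homotopy group \cite[Thm.~4]{BM}. We close by showing that they can be unbounded for a smooth affine variety.

\begin{theorem}\label{thm:affine}
For every $d\geq2$ there is a smooth affine variety $X$ of dimension $d$ with infinite iteration of Cox rings and $\dim X^{(i)}\to\infty$.
\end{theorem}

\begin{proof}
Let $Y$ be the $d$-dimensional variety of Theorem~\ref{thm:projective}, and put $G=\pi_1(Y)$. Choose a very ample divisor $L$ and a smooth member of $|2L|$. Let $B\to Y$ be the blow-up of a point on this member, with exceptional divisor $F$. The strict transform $D\sim2L-F$ is smooth and ample, so $X=B\setminus D$ is affine.

The kernel of the surjection $\pi_1(X)\to\pi_1(B)=G$ is normally generated by a meridian of $D$. Since $D$ meets $F$ transversally in a hyperplane, this meridian can be chosen in $F\setminus D\simeq\CC^{d-1}$. Hence $\pi_1(X)=G$.

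Let $n_i$ be the index of $G^{(i)}$ and $B_i\to B$ the corresponding cover. It is the blow-up of $n_i$ points on a variety of Picard number one. The preimage of $D$ is smooth and ample, hence irreducible, and its complement is $X_i$. So $\Cl(X_i)$ has rank $n_i$. As $X_i$ is smooth and affine, the torsor $\widehat X_i$ is affine and of finite type, that is, $\Cox(X_i)$ is finitely generated. By Proposition~\ref{prop:global}, the iteration is infinite and $\dim X^{(i+1)}=d+n_i$, which tends to infinity.
\end{proof}

\end{document}
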